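# Short strong chains and the limit shape of Plancherel random cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit shape of a random $(k+1)$-core of degree $n$ under the $k$-Plancherel measure. For fixed $k$ it is a polygon, as conjectured by Linusson and Özdemir. When $k\to\infty$ with $k=o(\sqrt n)$, it is Rost's parabola. Both results come from a theorem on the affine Grassmannian of an arbitrary simple group. We find the limiting direction, the Gaussian fluctuations, and error bounds that are uniform in the group.

Nous déterminons la forme limite d'un $(k+1)$-cœur de degré $n$ sous la mesure de $k$-Plancherel. Pour $k$ fixé, c'est le polygone conjecturé par Linusson et Özdemir. Pour $k\to\infty$ et $k=o(\sqrt n)$, c'est la parabole de Rost. Nous calculons aussi la direction limite et les fluctuations pour tout groupe simple.

## 1 Introduction

The $k$-Plancherel measure comes from the identity
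$$n!=\sum_\kappa f_\kappa\, d_\kappa \tag{1}$$
of [LLMS10]. Here $\kappa$ runs over the $(k+1)$-cores of degree $n$, that is, those with $n$ cells of hook length at most $k$. The number $f_\kappa$ counts saturated chains from $\emptyset$ to $\kappa$ in the weak order, and $d_\kappa$ counts marked saturated chains in the strong order. For $k\ge n$, the weights $f_\kappa d_\kappa/n!$ give the classical Plancherel measure. Its limit shape was found in [LoS77, VK77] and its fluctuations in [Ker93]. For smaller $k$, the hook-length formula behind the classical limit shape theorem is no longer available.

Lam [Lam15] pointed to (1) as the natural Plancherel measure on cores. Linusson and Özdemir [LÖ25] reduced its behavior for fixed $k$ to a Markov chain with $k!$ states, and conjectured a polygonal limit shape from computations with that chain. We prove their conjecture. Up to an error $o(n)$, the boundary of the random core is the polygon with vertices
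$$\frac{n}{\binom{k+2}{3}}\left(\binom a2,\binom{k+2-a}{2}\right),\qquad 1\le a\le k+1. \tag{2}$$
We also let $k$ grow. If $k\to\infty$ and $k=o(\sqrt n)$, the boundary approaches the parabola
$$\sqrt X+\sqrt Y=\sqrt{3n/k}, \tag{3}$$
which is the shape found by Rost [Ros81] for corner growth. The exponent of $n$ in this hypothesis cannot be improved (Remark 12).

These results are the type $A$ case of a theorem for every simple group. The core is replaced by a dominant coweight $\lambda_n$, and we show that, in distribution,
$$\frac1{\sqrt n}\left(\lambda_n-\frac{n\rho}{2|\rho|^2}\right)\longrightarrow\frac1{|2\rho|}\sum_{j=2}^r\sqrt{\frac{e_j}{2e_j-1}}\;Z_j\,u_j. \tag{4}$$
The $e_j$ are the exponents, the $u_j$ form an explicit orthonormal basis, and the $Z_j$ are independent standard Gaussians. This is an affine counterpart of Kerov's central limit theorem.

Our starting point is an idea of Dalal and Morse [DM12]. They showed that the terms of the weak Pieri rule can be reached by first translating a core and then descending a strong chain of complementary length. In §3 we apply this to arbitrary products of Schubert classes, and find that $\lambda_n$ is additive in $n$ up to a bounded error. In §4 we use translations to compute its asymptotic mean and covariance. In §5 we combine the two and return to cores.

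## 2 The $k$-Plancherel Measure

Let $G$ be a simple, simply connected complex group of rank $r$, with Weyl group $W$ and $N$ positive roots. We place roots and coroots in one Euclidean space $\mathfrak h$, with $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Let $\rho$ be half the sum of the positive roots, so that $(\rho,\alpha_i^\vee)=1$, and put
$$v=\frac{\rho}{2|\rho|^2}.$$

Let $W_{\rm af}=W\ltimes Q^\vee$, and let $W^0_{\rm af}$ be the set of minimal representatives of $W_{\rm af}/W$. The homology $H_*(\mathrm{Gr};\mathbb C)$ of the affine Grassmannian is a commutative graded ring with Schubert basis $\{\xi_x\}_{x\in W^0_{\rm af}}$. Its structure constants $c_{xy}^z$ are nonnegative [LS10].

### 2.1 Weak Chains

We take the following facts from [LS10]. Each $x\in W^0_{\rm af}$ has a unique expression $x=w\,t_{-\lambda}$ with $w\in W$ and $\lambda\in Q^\vee$ dominant. We write $w=w(x)$ and $\lambda=\lambda(x)$. Then
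$$\ell(x)=(2\rho,\lambda(x))-\ell(w(x)). \tag{5}$$
For dominant $\mu\in Q^\vee$, both $t_{-\mu}$ and $xt_{-\mu}$ lie in $W^0_{\rm af}$, and
$$\xi_x\,\xi_{t_{-\mu}}=\xi_{xt_{-\mu}}. \tag{6}$$

Define $f_x$ by
$$\xi_{s_0}^{\,n}=\sum_{\ell(x)=n}f_x\,\xi_x. \tag{7}$$
It counts saturated weak chains from the identity to $x$, where a step $s_i$ is weighted by the dual Kac label $a_i^\vee$.

### 2.2 Strong Chains

Let $c\in H^2(\mathrm{Gr})$ be the class with $\langle c,\xi_{s_0}\rangle=1$, and let $D$ be cap product with $c$. By the Chevalley formula, $D\xi_x$ is a combination, with positive coefficients, of all $\xi_y$ such that $x$ covers $y$ in the strong order. Hence
$$d_x=\langle c^{\ell(x)},\xi_x\rangle>0$$
is a weighted count of saturated strong chains.

Since $c$ is primitive, $D$ is a derivation, and
$$\phi(\xi_x)=\langle e^c,\xi_x\rangle=d_x/\ell(x)!$$
defines a ring homomorphism. Applying $\phi$ to (7) gives $\sum_{\ell(x)=n}f_xd_x=n!$. This is the extension of (1) found in [LS07].

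**Definition 1.** The *Plancherel measure* $P_n$ gives mass $f_xd_x/n!=f_x\,\phi(\xi_x)$ to each $x\in W^0_{\rm af}$ of length $n$. We write $x_n$ for a random element with law $P_n$, and set $\lambda_n=\lambda(x_n)$.

For $G=SL_{k+1}$, the elements of $W^0_{\rm af}$ are the $(k+1)$-cores, the $\xi_x$ are the $k$-Schur functions [Lam08], and $P_n$ is the $k$-Plancherel measure.

**Example 2.** Let $k=2$. The cores of degree $4$ are $(4,2)$, $(3,1,1)$ and $(2,2,1,1)$. They have $f=1,2,1$ and $d=6,6,6$, so their probabilities are $\frac14,\frac12,\frac14$.

## 3 Short Strong Chains

In [DM12], the cores occurring in $h_\ell\, s^{(k)}_\kappa$ are identified with certain strong chains of length $k-\ell$ that descend from the translate $(k+\kappa_1,\kappa)$. We need only the existence of such a chain, and this holds for every product in every type.

**Theorem 3.** Suppose that $c_{xy}^z>0$, and put $\lambda=\lambda(x)$ and $\mu=\lambda(y)$. Then there is a saturated strong chain of length at most $2N$ from $z$ to $t_{-\lambda-\mu}$. Moreover,
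$$\lambda+\mu-\lambda(z)=\sum_i\beta_i\,\alpha_i^\vee\qquad\text{with}\quad\beta_i\ge0,\quad\sum_i\beta_i\le N.$$

*Proof.* Let $a=\ell(w(x))$ and $b=\ell(w(y))$, so that $a,b\le N$. By (5), there is a saturated weak chain of length $a$ from $x$ to $t_{-\lambda}$. It is also a strong chain, so $\xi_x$ occurs in $D^a\xi_{t_{-\lambda}}$. Likewise $\xi_y$ occurs in $D^b\xi_{t_{-\mu}}$. By (6) and the Leibniz rule,
$$D^{a+b}\xi_{t_{-\lambda-\mu}}=\sum_j\binom{a+b}{j}\,D^j\xi_{t_{-\lambda}}\cdot D^{a+b-j}\xi_{t_{-\mu}}.$$
Every summand is Schubert positive, and $\xi_z$ occurs in the one with $j=a$. This gives the chain.

The Schubert variety of $t_{-\lambda-\mu}$ is the closure of a $G[[t]]$-orbit. It consists of the cells $z$ with $\lambda(z)\le\lambda+\mu$ in dominance order, so $\beta_i\ge0$. Finally, (5) gives
$$(2\rho,\lambda(z))\ge\ell(z)=\ell(x)+\ell(y)=(2\rho,\lambda+\mu)-a-b.$$
Hence $2\sum_i\beta_i\le a+b\le2N$. ∎

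For $h\in\mathfrak h$, put $\|h\|=\max_i|(h,\alpha_i^\vee)|$.

**Corollary 4.** For all $m,n$ there are random elements $x,y,z$ with laws $P_m,P_n,P_{m+n}$ such that $x$ and $y$ are independent and
$$\big|\big(h,\ \lambda(x)+\lambda(y)-\lambda(z)\big)\big|\le N\|h\|\qquad\text{for all }h\in\mathfrak h.$$

*Proof.* Draw $x$ and $y$ independently. Then draw $z$ with probability
$$\frac{c_{xy}^z\,\phi(\xi_z)}{\phi(\xi_x)\phi(\xi_y)}.$$
These numbers are nonnegative and sum to $1$. By (7), $\sum_{x,y}f_xf_y\,c_{xy}^z=f_z$, so $z$ has law $P_{m+n}$. Now apply Theorem 3. ∎

**Example 5.** For $G=SL_3$ we have $\xi_{s_0}^2=\xi_{s_1s_0}+\xi_{s_2s_0}$. The elements $s_0$, $s_1s_0$ and $s_2s_0$ all have $\lambda=\alpha_1^\vee+\alpha_2^\vee$. The chain in Theorem 3 has length $6$, and $\sum_i\beta_i=2\le N=3$.

## 4 Gaussian Fluctuations

In this section $G$ is fixed, and implied constants may depend on it.

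### 4.1 The Principal Basis

Let $\check{\mathfrak g}$ be the Langlands dual Lie algebra. Its Cartan subalgebra is $\mathfrak h_{\mathbb C}$, and its Chevalley generators satisfy $[h,E_i]=(h,\alpha_i^\vee)E_i$ and $[E_i,F_i]=\alpha_i$. Extend $(\ ,\ )$ to an invariant bilinear form on $\check{\mathfrak g}$. Writing $2\rho=\sum_ib_i\alpha_i$, we get the principal $\mathfrak{sl}_2$-triple
$$E=\sum_iE_i,\qquad H=2\rho,\qquad F=\sum_ib_iF_i.$$
Note that $v=H/|H|^2$. By [Kos59], $\check{\mathfrak g}$ is a sum of irreducible $\mathfrak{sl}_2$-modules of dimensions $2e_j+1$, where $1=e_1<e_2\le\dots\le e_r$ are the exponents.

The operator $\mathrm{ad}F\,\mathrm{ad}E$ acts on $\mathfrak h$ by the symmetric map
$$h\longmapsto\sum_ib_i\,(h,\alpha_i^\vee)\,\alpha_i, \tag{8}$$
and its eigenvalues are $e_j(e_j+1)$. Choose corresponding orthonormal eigenvectors $u_1=H/|H|,u_2,\dots,u_r$. Each $u_j$ generates an irreducible module $M_j$ of dimension $2e_j+1$. The $M_j$ are mutually orthogonal, because their zero weight spaces are. Set
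$$\sigma(h)^2=\frac1{|2\rho|^2}\sum_{j=2}^r\frac{e_j}{2e_j-1}\,(h,u_j)^2.$$

Let $\mathfrak a$ be the centralizer of $E$, which is spanned by the highest weight vectors of the $M_j$. Let $\mathrm{Gr}_\lambda$ be the Schubert variety of $t_{-\lambda}$. We normalize the geometric Satake equivalence so that $IH^*(\mathrm{Gr}_\lambda)$ is the irreducible $\check{\mathfrak g}$-module $V_\lambda$.

**Theorem 6** ([Gin95, YZ11]). For a suitable scaling of the $E_i$, there is a graded identification of $\mathfrak a$ with the primitive classes in $H^*(\mathrm{Gr};\mathbb C)$ that sends $E$ to $c$. Under it, cup product on $IH^*(\mathrm{Gr}_\lambda)$ is the action of $\mathfrak a$ on $V_\lambda$.

Each $X\in\mathfrak a$ thus gives a ring homomorphism $\chi_X(\xi)=\langle e^X,\xi\rangle$, and $\chi_E=\phi$.

Let $v_+$ and $v_-$ be highest and lowest weight vectors of $V_\lambda$, and let $v^*$ extract the coefficient of $v_+$. The natural map $H^*(\mathrm{Gr}_\lambda)\to IH^*(\mathrm{Gr}_\lambda)$ sends $1$ to a lowest weight vector and is an isomorphism in the top degree. Therefore
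$$\chi_X(\xi_{t_{-\lambda}})=C_\lambda\;v^*(e^Xv_-) \tag{9}$$
with $C_\lambda\ne0$ independent of $X$.

### 4.2 Exponential Moments

**Lemma 7.** There is a real analytic function $\Lambda$ near $0\in\mathfrak h$ such that, uniformly in $n$,
$$\log\mathbb E\,e^{(\zeta,\lambda_n)}=n\Lambda(\zeta)+O(|\zeta|).$$
It satisfies
$$\Lambda(\zeta)=(\zeta,v)+\tfrac12\sigma(\zeta)^2+O(|\zeta|^3).$$

*Proof.* For $X\in\mathfrak a$ put $X'=e^{-\mathrm{ad}F}X$, with triangular decomposition $X'=X_-+X_0+X_+$. Scale the highest weight vector $Y_j\in M_j$ so that $(Y_j)_0=u_j$. Since $E'=E+H-F$, we have $Y_1=E/|H|$.

Given $h\in\mathfrak h$, take $X=\sum_j(h,u_j)Y_j$. Then $X_0=h$. Only the coefficient of $E$ pairs with $\xi_{s_0}$, so
$$\chi_{E+X}(\xi_{s_0})=1+(h,v). \tag{10}$$

*Translations.* The vectors $v_\pm$ are the two ends of one $\mathfrak{sl}_2$-string, so $e^Ev_-$ is a nonzero multiple of $e^Fv_+$. Also $v^*\circ F=0$. By (9),
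$$\frac{\chi_{E+X}(\xi_{t_{-\lambda}})}{\phi(\xi_{t_{-\lambda}})}=v^*(e^{-F}e^Xe^Fv_+)=v^*(e^{X'}v_+).$$
For small $h$ there is a Gauss decomposition $e^{X'}=n_-\,e^{\eta(h)}\,n_+$ in the split real form of the dual group. The map $\eta$ is analytic, takes values in $\mathfrak h$, and has $\eta(0)=0$. Hence
$$\frac{\chi_{E+X}(\xi_{t_{-\lambda}})}{\phi(\xi_{t_{-\lambda}})}=e^{(\eta(h),\lambda)}. \tag{11}$$
We have $v^*(X'v_+)=(h,\lambda)$ and $v^*(X'^2v_+)=(h,\lambda)^2+([X_+,X_-],\lambda)$. Taking logarithms in (11) gives
$$\eta(h)=h+Q(h)+O(|h|^3),$$
where $Q(h)$ is the Cartan component of $\frac12[X_+,X_-]$.

*The quadratic term.* Let $X^{(m)}$ be the component of $X'$ of $H$-weight $2m$. By invariance of the form,
$$(Q(h),v)=\frac{([H,X_+],X_-)}{2|H|^2}=\frac1{|H|^2}\sum_{m\ge1}m\,\big(X^{(m)},X^{(-m)}\big).$$
The $M_j$ are orthogonal, so it suffices to evaluate the sum for $X=Y_j$. Write $e=e_j$. Then $X^{(m)}=(-\mathrm{ad}F)^{e-m}Y_j/(e-m)!$. Since $\mathrm{ad}F$ is skew and $(X^{(0)},X^{(0)})=1$,
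$$\big(X^{(m)},X^{(-m)}\big)=(-1)^m\binom{2e}{e-m}\Big/\binom{2e}{e}.$$
The coefficient of $t^{e-1}$ in $(1+t)^{2e}(1+t)^{-2}$ gives
$$\sum_{m\ge1}(-1)^{m-1}m\binom{2e}{e-m}=\binom{2e-2}{e-1}=\frac{e}{2(2e-1)}\binom{2e}e.$$
Summing over $j$ and separating the term $j=1$, we find
$$(Q(h),v)=-\tfrac12(h,v)^2-\tfrac12\sigma(h)^2. \tag{12}$$

*General elements.* For $x\in W^0_{\rm af}$ put
$$R_x(h)=e^{-(\eta(h),\lambda(x))}\;\frac{\chi_{E+X}(\xi_x)}{\phi(\xi_x)}.$$
By (6) and (11), $R_{xt_{-\mu}}=R_x$ for dominant $\mu$. Two elements with the same $w(x)$ have a common translate, so $R_x$ depends only on $w(x)$. There are thus finitely many of these functions. Each is analytic and equals $1$ at $h=0$, so $R_x(h)=1+O(|h|)$ uniformly in $x$.

Apply $\chi_{E+X}$ to (7). By (10),
$$\mathbb E\Big[R_{x_n}(h)\,e^{(\eta(h),\lambda_n)}\Big]=\big(1+(h,v)\big)^n.$$
Taking real parts gives, uniformly in $n$,
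$$\log\mathbb E\,e^{(\eta(h),\lambda_n)}=n\log\big(1+(h,v)\big)+O(|h|).$$
The map $\eta$ is invertible near $0$. Put $\zeta=\eta(h)$ and $\Lambda(\zeta)=\log(1+(h,v))$. Then $h=\zeta-Q(\zeta)+O(|\zeta|^3)$, and (12) gives the stated expansion. ∎

**Theorem 8.** For every $\varepsilon>0$, the probability that $|\lambda_n/n-v|>\varepsilon$ decays exponentially in $n$. In particular, $\lambda_n/n\to v$ almost surely under any coupling of the $P_n$. The convergence (4) holds in distribution and for all moments.

*Proof.* For a unit vector $h$ and small $s>0$, Lemma 7 and Markov's inequality give
$$\mathbb P\big((h,\lambda_n-nv)>\varepsilon n\big)\le C\,e^{-n(s\varepsilon-Cs^2)}.$$
Choose $s$ small, and let $h$ run over an orthonormal basis and its negative. This proves the first claim, and the second follows by the Borel–Cantelli lemma.

Taking $\zeta=h/\sqrt n$ in Lemma 7 shows that
$$\mathbb E\,e^{(h,\lambda_n-nv)/\sqrt n}\longrightarrow e^{\sigma(h)^2/2}$$
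for every $h\in\mathfrak h$. This proves the last claim. ∎

**Example 9.** For $G=SL_3$, take $h=\alpha_1-\alpha_2$. Then $e_2=2$, $|h|^2=6$ and $|2\rho|^2=8$, so $\sigma(h)^2=\frac12$. This can be seen directly. Since $s_1^2=s_2+s_{11}$, each pair of steps adds one of the two $2$-rectangles with equal probability. After an even number $n$ of steps, the difference of their multiplicities has variance $n/2$.

## 5 Limit Shapes

The constants in §4 depend on $G$ in an uncontrolled way. The short chains of §3 remove this dependence.

**Theorem 10.** For every $G$, every $n\ge1$ and every $h\in\mathfrak h$,
$$\big|\,\mathbb E(h,\lambda_n)-n(h,v)\,\big|\le N\|h\|,$$
$$\Big|\sqrt{\operatorname{Var}(h,\lambda_n)}-\sigma(h)\sqrt n\,\Big|\le(1+\sqrt2)\,N\|h\|.$$

*Proof.* Let $a_n$ and $s_n$ be the mean and standard deviation of $(h,\lambda_n-nv)$. Corollary 4 with $m=n$, together with the triangle inequality in $L^2$, gives
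$$|a_{2n}-2a_n|\le N\|h\|,\qquad|s_{2n}-\sqrt2\,s_n|\le N\|h\|.$$
Iterating and summing the geometric series,
$$|2^{-j}a_{2^jn}-a_n|\le N\|h\|,\qquad|2^{-j/2}s_{2^jn}-s_n|\le(1+\sqrt2)N\|h\|.$$
Now let $j\to\infty$ with $G$ and $n$ fixed. By Theorem 8, $2^{-j}a_{2^jn}\to0$ and $2^{-j/2}s_{2^jn}\to\sigma(h)\sqrt n$. ∎

From now on $G=SL_p$ with $p=k+1$. The space $\mathfrak h$ consists of the vectors in $\mathbb R^p$ with sum zero, and
$$N=\binom p2,\qquad|2\rho|^2=\frac{p(p^2-1)}3,\qquad v_a=\frac{p+1-2a}{2\binom{p+1}3}.$$

Recall the abacus of a $p$-core $\kappa$. The set of *beads* $\{\kappa_i-i:i\ge1\}$ has the form
$$\{pm+j:\ 0\le j<p,\ m<c_j\},$$
and the remaining integers are *gaps*. The vector $(c_j)$ is a rearrangement of the coweight $\lambda=(\lambda^1\ge\dots\ge\lambda^p)$ attached to $\kappa$. The opposite sign convention transposes every core and does not affect our statements.

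Let $\delta_\kappa(u)$ be the number of cells of $\kappa$ with content $u$. Put
$$V_p(s)=p^2\,v_{\lceil ps\rceil}\quad(0<s\le1),\qquad\Omega_p(y)=\int_0^1\big(V_p(s)-|y|\big)_+\,ds.$$

The diagram with diagonal lengths $\frac np\Omega_p(pu/n)$ is bounded by the polygon (2). Indeed, its corners lie on the diagonals $u=pn\,v_a/p^{\,0}$ divided into $p$ runners; explicitly, at $u=pn\,v_a$ the two coordinates of the corner are
$$n\sum_b(v_b-v_a)_+=\frac{n\binom a2}{\binom{p+1}3}\qquad\text{and}\qquad n\sum_b(v_a-v_b)_+=\frac{n\binom{p+1-a}2}{\binom{p+1}3}.$$

As $p\to\infty$, we have $V_p(s)\to V(s)=3(1-2s)$ and $\Omega_p(y)\to(3-|y|)_+^2/12$, both uniformly. The limiting boundary consists of the points $\big((3+y)^2/12,\,(3-y)^2/12\big)$. Undoing the scaling by $p/n\sim k/n$ gives the parabola (3).

**Theorem 11.** Let $k=k(n)\ge1$ satisfy $k=o(\sqrt n)$, and let $\kappa$ be a $k$-Plancherel random core of degree $n$. Then
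$$\sup_{u\in\mathbb Z}\ \Big|\frac pn\,\delta_\kappa(u)-\Omega_p\Big(\frac{pu}n\Big)\Big|\longrightarrow0$$
in probability. For fixed $k$, the convergence is almost sure under any coupling.

*Proof.* For $u\ge0$, $\delta_\kappa(u)$ is the number of beads in positions $\ge u$. For $u<0$, it is the number of gaps in positions $<u$. Counting in each residue class separately gives
$$\Big|\delta_\kappa(u)-\sum_a\big(\pm\lambda^a-|u|/p\big)_+\Big|\le p,$$
with the upper sign for $u\ge0$.

Put $L_n(s)=(p^2/n)\,\lambda^{\lceil ps\rceil}$. Since $v_{p+1-a}=-v_a$, the supremum in the theorem is at most
$$\int_0^1|L_n-V_p|\,ds+\frac{p^2}n.$$
It remains to show that the integral tends to zero. For fixed $p$ this is Theorem 8. By passing to subsequences, we may assume that $p\to\infty$.

Let $g$ be a function on $[0,1]$ with $|g|\le1$ and Lipschitz constant at most $1$. Let $h$ be the projection to $\mathfrak h$ of the vector with entries $p^2\int_{(a-1)/p}^{a/p}g$. Then
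$$\frac{(h,\lambda_n-nv)}n=\int_0^1g\,(L_n-V_p)\,ds,\qquad\|h\|\le1,\qquad\sigma(h)^2\le\frac{|h|^2}{|2\rho|^2}\le4.$$
By Theorem 10, this random integral has $L^2$-norm $O(n^{-1/2}+p^2/n)$, with an absolute constant. Hence $\int gL_n\to\int gV$ in probability for every Lipschitz function $g$. Along a further subsequence, this holds almost surely for all continuous piecewise linear $g$ with rational data.

Each $L_n$ is nonincreasing. Testing against narrow tent functions on either side of a point shows that $L_n\to V$ pointwise on $(0,1)$. By monotonicity, the convergence is uniform on compact subintervals.

To control the endpoints, fix a rational $0<\varepsilon<\frac14$. For large $n$ we have $L_n\ge0$ on $(0,2\varepsilon]$. Take $g$ equal to $1$ on $[0,\varepsilon]$, equal to $0$ on $[2\varepsilon,1]$, and linear in between. Then
$$\limsup\int_0^\varepsilon|L_n|\le\int_0^1gV\le6\varepsilon.$$
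The same bound holds near $1$. Thus $\int|L_n-V|\to0$ almost surely along the subsequence. Every subsequence contains such a further subsequence, which proves convergence in probability. ∎

**Remark 12.** Suppose that $k\ge(4+\varepsilon)\sqrt n$. A partition $\kappa$ of $n$ with $\kappa_1+\kappa_1'-1\le k$ is a core, as are all its subpartitions. Both $f_\kappa$ and $d_\kappa$ then count its standard tableaux. By [VK77], these partitions have classical Plancherel mass tending to $1$. The limit shape is therefore the classical one, and the order $\sqrt n$ in Theorem 11 is sharp.

The *$k$-bounded partition* of a core records, for each row, the number of cells of hook length at most $k$.

**Corollary 13.** For fixed $k$ and $1\le i\le k$, the multiplicity $m_i$ of $i$ in the $k$-bounded partition of $\kappa$ satisfies
$$\frac{m_i}n\longrightarrow\frac{k+1-i}{\binom{k+2}3}\qquad\text{almost surely.}$$
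In other words, all the $k$-rectangles $(i^{\,k+1-i})$ appear at the same rate $\binom{k+2}3^{-1}$.

*Proof.* The part attached to a bead is the number of gaps among the $k$ positions before it. If $\lambda^{a+1}<m<\lambda^a$, there are $a$ beads of the form $pm+j$, and each gives the part $p-a$. The other values of $m$ give at most $p^2$ nonzero parts in total. So
$$m_{p-a}=a(\lambda^a-\lambda^{a+1})+O(p^2).$$
Now apply Theorem 8 and $v_a-v_{a+1}=\binom{p+1}3^{-1}$. ∎

## 6 Related and Future Work

Up to scale, the polygon (2) is also the limit shape of a different process, in which a core grows by uniformly chosen weak covers. That was conjectured by Lam [Lam15] and proved by Ayyer and Linusson [AL17] using multiline queues. Lecouvey and Tarrago [LT21] studied a family of alcove walks that includes the Plancherel growth process, and obtained a law of large numbers by Perron–Frobenius theory. What is new here is the value of the drift, the covariance, and the uniformity in the rank.

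Formula (9) is part of Peterson's description of $H_*(\mathrm{Gr})$; see [LR16]. The Gauss decomposition in (11) is the one used in Kostant's solution of the Toda lattice [Kos79]. Reading the shape from normalized characters is Kerov's method in the classical case [Ker93].

Our results do not determine the shape when $k/\sqrt n$ tends to a constant in $(0,4]$. We expect a family of curves joining Rost's parabola to the classical Plancherel curve. We have also not treated the conjectures of [LÖ25] on the individual stationary probabilities of the finite chain.

## References

[AL17] A. Ayyer and S. Linusson. Correlations in the multispecies TASEP and a conjecture by Lam. *Trans. Amer. Math. Soc.*, 369, 2017.

[DM12] A. J. Dalal and J. Morse. The ABC's of affine Grassmannians and Hall-Littlewood polynomials. *DMTCS Proceedings* (FPSAC 2012); posted on arXiv in 2016.

[Gin95] V. Ginzburg. Perverse sheaves on a loop group and Langlands' duality. arXiv:alg-geom/9511007.

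[Ker93] S. Kerov. Gaussian limit for the Plancherel measure of the symmetric group. *C. R. Acad. Sci. Paris*, 316, 1993.

[Kos59] B. Kostant. The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group. *Amer. J. Math.*, 81, 1959.

[Kos79] B. Kostant. The solution to a generalized Toda lattice and representation theory. *Adv. Math.*, 34, 1979.

[Lam08] T. Lam. Schubert polynomials for the affine Grassmannian. *J. Amer. Math. Soc.*, 21, 2008.

[Lam15] T. Lam. The shape of a random affine Weyl group element and random core partitions. *Ann. Probab.*, 43, 2015.

[LLMS10] T. Lam, L. Lapointe, J. Morse, and M. Shimozono. Affine insertion and Pieri rules for the affine Grassmannian. *Mem. Amer. Math. Soc.*, 208(977), 2010.

[LÖ25] S. Linusson and A. Özdemir. The $k$-Plancherel measure and a finite Markov chain. arXiv:2512.24346.

[LoS77] B. F. Logan and L. A. Shepp. A variational problem for random Young tableaux. *Adv. Math.*, 26, 1977.

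[LR16] T. Lam and K. Rietsch. Total positivity, Schubert positivity, and geometric Satake. *J. Algebra*, 460, 2016.

[LS07] T. Lam and M. Shimozono. Dual graded graphs for Kac–Moody algebras. *Algebra Number Theory*, 1, 2007.

[LS10] T. Lam and M. Shimozono. Quantum cohomology of $G/P$ and homology of affine Grassmannian. *Acta Math.*, 204, 2010.

[LT21] C. Lecouvey and P. Tarrago. Alcove random walks, $k$-Schur functions and the minimal boundary of the $k$-bounded partition poset. *Algebr. Comb.*, 4, 2021.

[Ros81] H. Rost. Non-equilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete*, 58, 1981.

[VK77] A. M. Vershik and S. V. Kerov. Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux. *Soviet Math. Dokl.*, 18, 1977.

[YZ11] Z. Yun and X. Zhu. Integral homology of loop groups via Langlands dual groups. *Represent. Theory*, 15, 2011.
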